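# Virtual and welded periods of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Nicas proved that every virtual or welded period of a classical knot is a classical period, and asked about links. We determine the virtual and welded periods of every classical link. For nonsplit links they are the classical periods. For split links they need not be: two split trefoils have virtual periods 4 and 6, which are not classical. We also show that every period of a nonsplit virtual link is realized on its surface of minimal genus. Finally, every period of a virtual link other than an unlink is at most its crossing number. In particular, a nontrivial virtual knot has only finitely many periods, which answers a question of S. Y. Lee.

## 1. Introduction

Links are oriented. A virtual link diagram is *$p$-periodic* if it misses the origin and is invariant, as an oriented diagram, under rotation by $2\pi/p$. We call $p$ a *virtual* or *welded period* of a link if the link is virtually or welded equivalent to such a diagram. We call $p$ a *classical period* of a classical link if the link has a $p$-periodic classical diagram. The number $1$ is always a period. Every unoriented periodic diagram has an invariant orientation, so the periods of an unoriented link are those of its orientations.

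### Previous results

A nontrivial classical knot has finitely many classical periods (Flapan [F]), and so does a nontrivial classical link (Hillman [Hi]). Edmonds [E1] bounded the periods of a classical knot in terms of its genus. S. Y. Lee [L] asked two questions.

1. Can a classical knot or link have a virtual period that is not classical?
2. Does a nontrivial virtual knot have only finitely many periods?

Boden and Nicas [BN] proved that every virtual or welded period of a classical **knot** is classical. They left open both the extension to links and the finiteness of the set of virtual or welded periods of a classical link.

For nonclassical knots, the answers to Question 2 that I know require a nontrivial polynomial invariant. For example, Boden, Nicas and White [BNW] proved that an almost classical knot with nontrivial Alexander polynomial has finitely many prime periods.

### New results

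We answer both questions, for all links.

**Theorem A.** *Every virtual or welded period of a nonsplit classical link is a classical period.*

The one-component case is the main theorem of [BN].

**Theorem B.** *Let $L$ be the split union of $n_i$ copies of $L_i$, for $i=1,\dots,k$, where the $L_i$ are pairwise nonisotopic nonsplit classical links.*

*(a) $p$ is a classical period of $L$ if and only if, for each $i$, either $p$ is a classical period of $L_i$ or $p\mid n_i$.*

*(b) The virtual and welded periods of $L$ coincide. The number $p$ is one of them if and only if each $n_i$ is a sum of numbers of the form $p/d$, where $d\mid p$ and $d$ is a classical period of $L_i$.*

*(c) Every prime virtual or welded period of a classical link is classical. Every composite number is a virtual period, but not a classical period, of some classical link.*

The next two theorems concern arbitrary virtual links. Let $g(L)$ be the least genus of a closed oriented surface carrying a diagram of $L$. Let $\operatorname{cr}(L)$ be the least number of classical crossings in a diagram of $L$.

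**Theorem C.** *Every $p$-periodic diagram of a nonsplit virtual link $L$ is equivariantly equivalent to a $\mathbb Z/p$-invariant diagram on a surface of genus $g(L)$.*

Equivariant equivalence is defined in §2. In particular, every periodic virtual diagram of a nonsplit classical link can be made classical without breaking the symmetry, so its quotient link is classical. In the virtual setting this is stronger than [BN] even for knots.

**Theorem D.** *If $L$ is a virtual link other than an unlink, then every virtual period $p$ of $L$ satisfies*
$$p\le \operatorname{cr}(L).$$

The $(2,p)$ torus links show that the bound is sharp. By Theorem B it also holds for welded periods of classical links. We make no claim about welded periods of nonclassical links.

## 2. Preliminaries

Throughout, $Q=\mathbb Z/p$ with $p\ge2$, and $Q_K$ is the stabilizer of a link component $K$. We pass freely between the smooth and PL categories, which is permissible for finite group actions in dimension three.

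### Gauss diagrams

Virtual and welded links are equivalence classes of Gauss diagrams [GPV]. These are finite unions of oriented circles, with a signed arrow from each overcrossing to its undercrossing.

A *$Q$-diagram* is a Gauss diagram with an action of $Q$ that is free on the points of the circles and preserves orientations, arrows and signs. Two $Q$-diagrams are *equivariantly equivalent* if they are related by a sequence of steps, each consisting of a Reidemeister move performed simultaneously at $p$ disjoint translates of one site.

For knots, the following observation appears in [BL].

**Lemma 2.1.** *The $Q$-diagrams are exactly the Gauss diagrams of $p$-periodic virtual diagrams.*

*Proof.* A periodic diagram clearly gives a $Q$-diagram. Conversely, let $D$ be a $Q$-diagram, and let $|D|$ be the graph obtained by collapsing its arrows. The covering $|D|\to|D|/Q$ is classified by an element of $H^1(|D|/Q;\mathbb Z/p)$. This lifts to an integral class, since $|D|/Q$ is a graph.

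Draw $D/Q$ as a virtual diagram in $\mathbb C\setminus\{0\}$. Reroute its edges, creating only virtual crossings, so that winding number about $0$ represents this integral class. The preimage under $z\mapsto z^p$ is periodic and has Gauss diagram $D$. ∎

### Split pieces

Fix either virtual or welded equivalence. Call a partition of the circles of $D$ a *splitting* if some sequence of moves removes all arrows between different blocks.

A sequence of moves restricts to every sublink. Hence the common refinement of two splittings is a splitting: perform the first, and then perform the second within each block. There is therefore a unique finest splitting. Its blocks are nonsplit links, which we call the *pieces* of $D$.

**Lemma 2.2.** *In either theory, suppose the pieces of $L$ are $n_i$ copies of $L_i$, with the $L_i$ pairwise inequivalent. Then $p$ is a period of $L$ if and only if each $n_i$ is a sum of numbers $p/d$, where $d\mid p$ and $d$ is a period of $L_i$.*

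*Proof.* In a $Q$-diagram, $Q$ permutes the pieces. A piece whose stabilizer has order $d$ is a $\mathbb Z/d$-diagram, and its orbit consists of $p/d$ equivalent pieces. Conversely, if $D_0$ is a $\mathbb Z/d$-diagram, then $Q\times_{\mathbb Z/d}D_0$ is a $Q$-diagram of $p/d$ split copies of it. Now apply Lemma 2.1. ∎

### Quoted results

A *spanning annulus* in $F\times I$ is a properly embedded annulus with one boundary curve in each of $F\times0$ and $F\times1$. A closed curve on a surface is *essential* if it is not null-homotopic.

**(R1) Waldhausen** [W, Lemma 3.4, Corollaries 6.5 and 7.5, Theorem 8.1]. Disjoint incompressible spanning annuli in $F\times I$ can be made vertical by an isotopy fixing $F\times 0$ and $\partial F\times I$. For Haken manifolds with incompressible boundary that are not $I$-bundles, an isomorphism of fundamental groups preserving the peripheral structure is induced by a homeomorphism, unique up to isotopy. The universal cover of the interior of a Haken manifold is $\mathbb R^3$.

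**(R2) Nielsen realization.** A finite group of mapping classes of $M$ is realized by an isomorphic group of diffeomorphisms in each of these cases:

- $M$ is a compact surface with $\chi(M)<0$ [Ke];
- $M$ is a Haken manifold, not Seifert fibered, whose boundary is a nonempty union of incompressible tori [Z, Satz 0.1 and its Addendum]; see also [HT].

**(R3) Equivariant spheres and discs.** Let a finite group act on a compact oriented 3-manifold, preserving orientation. There is an invariant system of disjoint essential spheres such that surgery on them leaves only irreducible components [MSY, Du]. If the group acts freely on a union of disjoint simple closed boundary curves, each null-homotopic in the manifold, then these curves bound disjoint embedded discs with invariant union [MY, E2].

**(R4) Minimal genus representatives.** Virtual links are stable equivalence classes of links in thickened surfaces [CKS]. Let $L\subset\Sigma\times I$ represent a nonsplit virtual link, with $\Sigma$ closed and connected. Then $\Sigma$ has genus $g(L)$ if and only if no spanning annulus with essential boundary misses $L$. The representative of genus $g(L)$ is unique up to isotopy and homeomorphism of $\Sigma$ [Ku]. A diagram with $\operatorname{cr}(L)$ crossings embeds in this surface with disc faces [BR].

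**(R5) Gabai** [G, Corollary 6.13]. Let $M\to\bar M$ be an $m$-fold cover of compact oriented 3-manifolds. The transfer $H_2(\bar M)\to H_2(M)$ multiplies the Thurston norm by $m$.

**(R6) Annulus theorem** [CF]. Let $M$ be a compact orientable irreducible 3-manifold with incompressible boundary. If essential loops on two distinct boundary components are freely homotopic in $M$, then an embedded incompressible annulus joins those components.

## 3. Nonsplit classical links

As in [BN], we combine Nielsen realization with a fixed point in the universal cover. The additional step is to construct explicit roots of the longitudes in a semidirect product. These roots control the action on every boundary torus.

Let $L\subset S^3$ be nonsplit, and neither the unknot nor a Hopf link. Let $E$ be its exterior, $G=\pi_1E$, and $\widetilde E$ the universal cover. Then $E$ is Haken with incompressible boundary. It is not $T^2\times I$, and it contains no Klein bottle.

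The *peripheral subgroups* are the stabilizers in $G$ of the boundary planes of $\widetilde E$. Distinct planes have distinct stabilizers. Otherwise a cover of $E$ with group $\mathbb Z^2$ would have two boundary tori, each carrying its fundamental group. These would be homologous up to sign, so the cover would be compact. Then $E$ would be $T^2\times I$ or the twisted $I$-bundle over the Klein bottle.

**Proposition 3.1.** *Let $\Gamma$ contain $G$ as a normal subgroup of finite index, and suppose that conjugation by $\Gamma$ permutes the peripheral subgroups. Then the action of $G$ on $\widetilde E$ extends to $\Gamma$.*

*Proof.* We use the following observation twice. Suppose $N=\pi_1M$ has trivial centre and is normal of finite index in a group $\Gamma'$. Suppose also that the image of $\Gamma'$ in $\operatorname{Out}N$ is realized by an isomorphic group of diffeomorphisms of $M$. Conjugation identifies the group of all their lifts to $\widetilde M$ with the preimage of this finite group in $\operatorname{Aut}N$. Hence $\Gamma'\to\operatorname{Aut}N$ defines an action on $\widetilde M$ extending that of $N$.

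If $E$ is not Seifert fibered, then $G$ has trivial centre, and the observation applies by (R1) and (R2).

Suppose that $E$ is Seifert fibered. By the exclusions above, its base orbifold $O$ is orientable and has $\chi(O)<0$. The fibre subgroup $Z\cong\mathbb Z$ is the centre of $G$, so it is normal in $\Gamma$.

Choose a torsion-free subgroup $N\le G/Z$ of finite index that is normal in $\Gamma/Z$. It is the fundamental group of the compact surface $\widetilde O/N$. Conjugation by $\Gamma/Z$ preserves its peripheral structure, and so is induced by mapping classes. By (R2) and the observation, $\Gamma/Z$ acts on $\widetilde O$, extending the action of $N$.

Boundary lines of $\widetilde O$ are determined by their stabilizers in $N$, and their orientations by generators of those stabilizers. So the new action of $G/Z$ permutes the oriented boundary lines exactly as the original action does.

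Let $\varepsilon:\Gamma\to\{\pm1\}$ describe conjugation on $Z$. Since $\Gamma/Z$ is virtually free, $H^2(\Gamma/Z;\mathbb R_\varepsilon)=0$. The inclusion $Z\cong\mathbb Z\subset\mathbb R$ therefore extends to a crossed homomorphism $u:\Gamma\to\mathbb R_\varepsilon$. Let $\Gamma$ act on $\widetilde O\times\mathbb R$ by
$$\gamma(y,t)=(\gamma y,\ \varepsilon(\gamma)t+u(\gamma)).$$

This action is proper and cocompact. The torsion-free group $G$ acts freely and preserves orientation. The quotient by $G$ is a Haken manifold with the same group and peripheral subgroups as $E$. By (R1), $\widetilde O\times\mathbb R$ is $G$-equivariantly diffeomorphic to $\widetilde E$. ∎

**Proof of Theorem A.** Let $D$ be a $Q$-diagram welded equivalent to $L$. The unknot has every period. For a Hopf link, the signed number of arrows between the two circles is a welded invariant equal to $\pm2$. Since $Q$ permutes these arrows freely, $p=2$, which is a classical period. So we may assume that $L$ is as above.

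*The group.* For a point $x$ on a circle of $D$, not an endpoint of an arrow, let $\mu_x$ be the Wirtinger generator of its arc. For a positively oriented path $\sigma$ from $x$ to $y$, let $w(\sigma)$ be the product, in order, of the terms $b^{\epsilon}$ over the arrowheads on $\sigma$. Here $b$ is the generator at the tail of the arrow and $\epsilon$ is its sign. The Wirtinger relations say that
$$\mu_y=w(\sigma)^{-1}\mu_x\,w(\sigma).$$
Let $\lambda_x$ be $w$ of the path going once around the circle from $x$.

The group and its peripheral structure are welded invariants [GPV, Ki]. We may thus identify the Wirtinger group with $G$ so that $(\mu_x,\lambda_x)$ is an oriented meridian–longitude pair, with some framing, of the corresponding component of $L$. Put $P_x=\langle\mu_x,\lambda_x\rangle\cong\mathbb Z^2$, and let $\Pi_x$ be the boundary plane it stabilizes.

The group $Q$ acts on $G$ by $q(\mu_x)=\mu_{qx}$, and $q(w(\sigma))=w(q\sigma)$. By Proposition 3.1, $\Gamma=G\rtimes Q$ acts on $\widetilde E$. Hence $Q$ acts on $E$. The element $q$ conjugates $(\mu_x,\lambda_x)$ to $(\mu_{qx},\lambda_{qx})$, so it sends $\Pi_x$ to $\Pi_{qx}$. Thus $Q$ permutes the boundary tori as it permutes the circles of $D$, and it preserves the orientation of $E$.

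*The boundary.* Let $x$ lie on the circle $K$, and put $d=|Q_K|$. Let $\sigma$ run from $x$ to the next point $qx$ of its $Q_K$-orbit, going once around if $d=1$. Then $q$ generates $Q_K$. Set $\ell=w(\sigma)\,q\in\Gamma$. We have
$$\ell\mu_x\ell^{-1}=w(\sigma)\mu_{qx}w(\sigma)^{-1}=\mu_x,$$
$$\ell^d=w(\sigma)\,w(q\sigma)\cdots w(q^{d-1}\sigma)=\lambda_x .$$

The group $\widehat P=\langle\mu_x,\ell\rangle$ is abelian, has two generators, and contains $\mathbb Z^2$. It is therefore free abelian with basis $\mu_x,\ell$. It centralizes $P_x$, so it preserves $\Pi_x$. It contains $P_x$ and maps onto $Q_K$, so it is the whole stabilizer of $\Pi_x$ in $\Gamma$.

Since $\widehat P$ is torsion-free and acts properly, it acts freely on $\Pi_x$. So $Q$ acts freely on $\partial E$. The covering of tori $\Pi_x/P_x\to\Pi_x/\widehat P$ corresponds to $\langle\mu_x,\ell^d\rangle\le\langle\mu_x,\ell\rangle$. It extends to an unbranched covering of the solid tori with meridian $\mu_x$. Consequently the action of $Q$ extends to $S^3$, is free on $L$, and preserves the orientations of $S^3$ and $L$.

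*The fixed point.* A generator of $Q\le\Gamma$ is a periodic diffeomorphism of $\operatorname{int}\widetilde E\cong\mathbb R^3$. By Smith's theorem [S] it has a fixed point. It therefore acts on $S^3$ with order $p$, preserving orientation and fixing a point. By the Smith conjecture [MB] it is conjugate to a rotation. Its axis misses $L$, so $p$ is a classical period. ∎

## 4. Split classical links

**Proof of Theorem B.** (a) Suppose the condition holds. If $L_i$ has period $p$, draw periodic diagrams of its copies in disjoint concentric annuli. Otherwise arrange its copies in free orbits. This gives a periodic diagram of $L$.

Conversely, let a rotation group $Q$ preserve $L$. It suffices to show that the stabilizer $H$ of a classical split piece is $1$ or $Q$. We may assume $p\ge3$.

By (R3), an invariant system of disjoint spheres separates the pieces from one another. Let $R$ be the complementary region in $S^3$ containing the given piece. Its stabilizer is $H$. Suppose $H\ne Q$. Then the axis misses $R$. It also misses $\partial R$, because a sphere of the system that meets the axis is invariant, and hence transverse to the axis since $p\ge 3$.

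So the axis lies inside one of the balls complementary to $R$, and $H$ preserves that ball. A nontrivial element of $H$ would have a fixed point on its boundary sphere, which is off the axis. Hence $H=1$.

(b) The group of a nonsplit classical link is freely indecomposable. Such a link is therefore also nonsplit as a virtual or welded link. Nonisotopic nonsplit classical links remain inequivalent in both theories, because the group with its meridian–longitude pairs is a complete invariant [W, GPV]. Now (b) follows from Lemma 2.2 and Theorem A.

(c) For prime $p$, the conditions in (a) and (b) agree. For $p=ab$ with $a,b\ge2$, take $a$ split copies of the torus link $T(2,b)$. Condition (b) holds with $d=b$. Condition (a) fails, since $p\nmid a$ and, by Theorem D, $T(2,b)$ has no period greater than $b$. The proof of Theorem D does not use Theorem B. ∎

**Example.** The trefoil has classical periods $1,2,3$. The split union of two right-handed trefoils therefore has classical periods $1,2,3$ and virtual periods $1,2,3,4,6$.

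To see the period $6$ directly, let $\tau$ be the four-strand braid with only virtual crossings that exchanges strands $1,2$ with strands $3,4$. Then $\tau^2=1$ and $\tau\sigma_1\tau=\sigma_3$, so
$$(\sigma_1\tau)^6=\sigma_1^3\sigma_3^3 .$$
The closure of the left side is a 6-periodic diagram. The closure of the right side is two split trefoils.

## 5. Equivariant destabilization

A *model* consists of a closed connected oriented surface $\Sigma$ with an orientation-preserving $Q$-action, and an invariant oriented link $L\subset\Sigma\times I$ on which $Q$ acts freely. The action on $I$ is trivial. The *singular lines* are the arcs $x\times I$ with nontrivial stabilizer.

Let $\bar\Sigma$ be $\Sigma/Q$ with small open discs about the branch points removed, and let $\bar L=L/Q\subset\bar\Sigma\times I$. A diagram of $\bar L$ lifts to an invariant diagram of $L$, and so gives a $Q$-diagram. An isotopy of $\bar L$ in $\bar\Sigma\times I$ changes this $Q$-diagram by an equivariant equivalence.

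Every connected $Q$-diagram $D$ comes from a model. Thicken $|D|$ to the oriented ribbon surface determined by the crossings, on which $Q$ acts freely. Then cap the boundary with discs and extend the action by rotations.

In the next two lemmas, $(\Sigma,L)$ is a model of positive genus whose link exterior $X$ is irreducible. Call an essential simple closed curve $a\subset\Sigma$ *avoidable* if $L$ can be isotoped off $a\times I$, not necessarily equivariantly. The set of avoidable curves is $Q$-invariant.

The first lemma is the familiar maximal product construction of characteristic submanifold theory; compare [Ku].

**Lemma 5.1.** *If there is an avoidable curve, then there is one that has geometric intersection number zero with every avoidable curve.*

*Proof.* Consider compact connected subsurfaces $F\subset\Sigma$ such that $\partial F$ is nonempty, all its components are essential, and $L$ can be isotoped off $F\times I$. An annulus about an avoidable curve is an example. Choose $F$ to minimize $(\chi(F),|\partial F|)$ lexicographically, and isotope $L$ off $F\times I$. We show that any component of $\partial F$ has the required property.

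Suppose that an avoidable curve $b$, in minimal position with $\partial F$, meets $\partial F$. Take a spanning annulus $A$ that misses $L$, has boundary $b\times\partial I$, and is transverse to $\partial F\times I$.

An arc of intersection with both ends on the same boundary surface would make a subarc of $b$ homotopic, rel endpoints, into $\partial F$. This contradicts minimal position. So all arcs of intersection run from bottom to top, and there is at least one. Circles of intersection are then inessential in $A$, and hence also in $\partial F\times I$. Remove them by surgering $A$ along innermost discs of $\partial F\times I$.

The arcs now cut $A$ into rectangles. Choose one, $R$, lying outside $F\times I$, and let $V$ be the union of $F\times I$ with a thin neighbourhood of $R$. Then $V$ misses $L$, and its frontier consists of spanning annuli. Its bottom $F'$ is $F$ with a band attached along an essential arc in a component $C$ of $\Sigma\setminus\operatorname{int} F$.

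If $C$ is not an annulus, all components of $\partial F'$ are essential. By (R1), $V$ is isotopic to $F'\times I$. Since $\chi(F')<\chi(F)$, this contradicts the choice of $F$.

If $C$ is an annulus, exactly one frontier annulus of $V$ has inessential boundary. Together with discs in $\Sigma\times\partial I$ it forms a sphere. By irreducibility this sphere bounds a ball missing $L$. The ball lies outside $V$, since $V$ contains essential loops. Add it to $V$.

The resulting region misses $L$, so its frontier is nonempty. By (R1) it is isotopic to $(F\cup C)\times I$. But $F\cup C$ has the same Euler characteristic as $F$ and fewer boundary components, again a contradiction. ∎

**Lemma 5.2.** *If there is an avoidable curve, then some spanning annulus in $\bar\Sigma\times I$ misses $\bar L$ and has a bottom curve whose preimage in $\Sigma$ consists of essential curves.*

*Proof.* Take the curve $a$ from Lemma 5.1, and make it a geodesic in a $Q$-invariant metric of constant curvature. Its translates are then equal or disjoint. After replacing $a$ by a nearby equidistant curve, we may also assume that $Q$ acts freely on their union.

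Since $\pi_1\Sigma$ is residually finite, there is a finite characteristic cover $\Sigma'\to\Sigma$ to which $a$ does not lift. Let $Q'$ be the finite group of all lifts of elements of $Q$. Let $X'\subset\Sigma'\times I$ be the induced cover of $X$, and let $C\subset \Sigma'$ be the preimage of $Qa$. The group $Q'$ acts freely on $C$. The stabilizer of each component of $C$ is cyclic and contains a nontrivial deck transformation of $\Sigma'\to\Sigma$.

Attach 2-handles to $X'$ along $C\times1$ to obtain a manifold $Y$. Extend the $Q'$-action over the handles by rotations, and let $J$ be the union of their cocores. Then:

- every point of $J$ has nontrivial stabilizer;
- nontrivial deck transformations have no fixed points outside $J$.

Lifts of spanning annuli in $X$ show that every curve of $C\times0$ is null-homotopic in $Y$. By (R3), these curves bound an invariant family of disjoint discs. Let $\Delta$ be one of them.

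The stabilizer of $\Delta$ acts freely on $\partial\Delta$, so it acts on $\Delta$ as a rotation group with some centre $z$. Any element of $Q'$ fixing a point of $\Delta$ preserves $\Delta$. Hence $z$ is the only point of $\Delta$ with nontrivial stabilizer. The two properties above now give
$$\Delta\cap J=\{z\}.$$
This intersection is transverse, because a nontrivial rotation of $T_z\Delta$ fixes no nonzero vector.

Remove a thin invariant tubular neighbourhood of $J$. This recovers $X'$, up to an equivariant homeomorphism supported near the handles. The disc $\Delta$ becomes a spanning annulus whose points have trivial stabilizers and whose translates are equal or disjoint. Its image in the quotient is the required annulus, once the discs removed about the branch points are taken small enough. ∎

**Proof of Theorem C.** Among the models whose $Q$-diagram is equivariantly equivalent to the given one, choose $(\Sigma,L)$ of least genus. Suppose this genus exceeds $g(L)$. We find an incompressible spanning annulus $\bar A\subset\bar\Sigma\times I$ that misses $\bar L$.

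If $X$ is irreducible, then (R4) and (R1) give an avoidable curve, and Lemma 5.2 gives $\bar A$.

If $X$ is reducible, (R3) gives an essential sphere $S$ whose translates are equal or disjoint. It bounds a ball $B\subset\Sigma\times I$, since $\Sigma$ has positive genus. This ball meets $L$, and so contains $L$, because $L$ is nonsplit. Its translates are therefore nested. Since $Q$ is finite, they are equal.

Thus $Q$ acts on $S$ as a rotation group with two fixed points, and singular lines meet $S$ transversely at just these points. A singular line begins and ends outside $B$, so both points lie on one line $x\times I$. The frontier of the union of $B$ and a thin invariant tube about $x\times I$ is an invariant spanning annulus. It misses $L$ and all singular lines. Let $\bar A$ be its quotient. Its bottom curve has nontrivial monodromy in $Q$, so $\bar A$ is incompressible in $\bar\Sigma\times I$.

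In either case, use (R1) to isotope $\bar A$ to a vertical annulus $\bar a\times I$, carrying $\bar L$ along. The lifted diagram is connected, because $L$ is nonsplit. It therefore lies in one component $\Sigma_0$ of $\Sigma$ cut along the preimage of $\bar a$, and $\Sigma_0$ is invariant. Capping $\Sigma_0$ with discs gives a new model.

In the irreducible case, $\partial\Sigma_0$ is essential in $\Sigma$. In the reducible case, $\Sigma_0$ is a disc about $x$. In both cases the genus has decreased, which is a contradiction. ∎

## 6. The crossing number bound

We now prove Theorem D. Take a $Q$-diagram of $L$ and a piece $L_1$ that is not an unknot. If its stabilizer has order $d$, then $d$ is a period of $L_1$ and
$$\operatorname{cr}(L)\ge(p/d)\operatorname{cr}(L_1).$$
So we may assume that $L$ is nonsplit and is not the unknot.

By Theorem C there is a model $(\Sigma,L)$ of genus $g=g(L)$. In this section a *diagram* means a diagram on $\Sigma$, not necessarily symmetric, of a link isotopic to $L$ in $\Sigma\times I$. By (R4) there is a diagram $D_0$ with $\operatorname{cr}(L)$ crossings and with disc faces.

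We use the following observation.

> $(*)$ Let $K$ be a component and $m=|Q_K|$. If $K$ has at least $m$ overcrossings in every diagram, then $p\le\operatorname{cr}(L)$. The same holds for undercrossings.

Indeed, $Q$ carries diagrams to diagrams, so the hypothesis holds for each of the $p/m$ components in the orbit of $K$.

When $g\ge1$, let $U$ be the universal cover of $\Sigma$, let $\pi=\pi_1\Sigma$, and let $\Lambda$ be the group of all lifts to $U$ of elements of $Q$. It acts properly, by isometries of a Euclidean or hyperbolic metric. In this case the exterior $X$ is irreducible, since otherwise $L$ would lie in a ball and $g$ would be $0$. It follows that $\partial X$ is incompressible.

### Case 1: some component $K$ is not null-homotopic in $\Sigma\times I$

Put $m=|Q_K|$. A *longitude* of $K$ means a simple closed curve on $\partial N(K)$ that is homotopic to $K$ in $N(K)$.

**Lemma 6.1.** *If $K$ has $o<m$ overcrossings in some diagram, then a longitude of $K$ is freely homotopic in $X$ into $\Sigma\times0$.*

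*Proof.* A lift of $K$ to $U\times I$ is a line. Its stabilizer in $\Lambda$ acts freely and properly on it, so it is an infinite cyclic group $\langle\gamma\rangle$. Its stabilizer in $\pi$ is $\langle\gamma^m\rangle$.

Let $A=U/\langle\gamma^m\rangle$. This is an open annulus covering $\Sigma$, and $\mathbb Z/m=\langle\gamma\rangle/\langle\gamma^m\rangle$ acts **freely** on it. Let $\widehat L$ and $\widehat X$ be the preimages of $L$ and $X$ in $A\times I$. The chosen line descends to an invariant closed component $\widehat K$ of $\widehat L$. It maps homeomorphically to $K$ and generates $H_1(A\times I)$.

Put $B=(A\times0)\cup\partial N(\widehat L)$. Excision and the exact sequence of a triple give
$$H_2(\widehat X,B)\cong H_2\big(A\times I,\ (A\times0)\cup N(\widehat L)\big)\cong H_1(\widehat L).$$
Let $\xi$ be the class corresponding to $[\widehat K]$. The same calculation holds in the quotient by $\mathbb Z/m$. It shows that $\xi$ is the transfer of an integral class.

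Lift the given diagram to $A$ and apply Seifert's algorithm to $\widehat K$ as follows (compare [DM]). Hang a vertical annulus from each Seifert circle down to $A\times0$, and add a twisted band at each self-crossing. The rest of $\widehat L$ punctures this surface once for each crossing at which it passes under $\widehat K$. After the lifted isotopy, we obtain a compact connected oriented surface $S\subset\widehat X$ that represents $\xi$ and has $\chi(S)=-o$.

Let $W$ be the double of $\widehat X$ along $B$. The double $DS$ is a closed surface with $\chi(DS)=-2o$. Its class is the transfer of an integral class in $W/(\mathbb Z/m)$. This remains true in a sufficiently large compact connected invariant submanifold $M\subset W$.

Closed orientable surfaces have even Euler characteristic. So by (R5), the Thurston norm of $[DS]\in H_2(M)$ is a multiple of $2m$. It is also at most $2o<2m$, and hence it is zero. Thus $[DS]$ is represented by an embedded union $R$ of spheres and tori.

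Make $R$ transverse to $B$. Surger it along innermost discs of $B$ until every circle of $R\cap B$ is essential in $B$. It is still a union of spheres and tori. Since $B$ is $\pi_1$-injective in $\widehat X$, no piece of $R$ cut along $B$ is a disc. All pieces with boundary are therefore annuli. The pieces lying in $\widehat X$ represent $\xi$.

Form a graph whose vertices are the components of $B$ and whose edges are the annuli lying in $\widehat X$. Consider its connected component containing $\partial N(\widehat K)$. If this did not contain $A\times0$, the total boundary of its annuli would be homologous in $N(\widehat L)$ to $\widehat K$. That is impossible, because $[\widehat K]\ne0$ in $H_1(A\times I)$.

So a chain of annuli joins $\partial N(\widehat K)$ to $A\times0$. Each component of $B$ is a torus or an open annulus, so disjoint essential curves on it are parallel. The curves of $R$ on $\partial N(\widehat K)$ are therefore homotopic in $\widehat X$ into $A\times0$. They are longitudes up to orientation, since they are parallel and their signed sum is $[\widehat K]$ in $H_1(N(\widehat K))$. Projecting to $X$ proves the lemma. ∎

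Suppose that $p>\operatorname{cr}(L)$. By $(*)$ and Lemma 6.1, a longitude $\lambda$ of $K$ is homotopic in $X$ to a loop $b\subset\Sigma\times0$. By the same argument upside down, a longitude $\lambda'$ is homotopic to a loop $t\subset\Sigma\times1$.

The intersection form of $\partial X$ vanishes on the kernel of $H_1(\partial X)\to H_1(X)$. Hence
$$0=(\lambda-b)\cdot(\lambda'-t)=\lambda\cdot\lambda'.$$
So $\lambda$ and $\lambda'$ are isotopic, and the essential loops $b$ and $t$ are homotopic in $X$. By (R6), a spanning annulus with essential boundary misses $L$. This contradicts (R4).

### Case 2: $g\ge1$ and all components are null-homotopic

Let $n$ be the number of components. The lift of $D_0$ to $U$ is a connected union of closed curves. Let $\mathcal G$ be the graph with a vertex for each curve and an edge for each pair of distinct curves that cross.

The torsion-free group $\pi$ acts freely on $\mathcal G$. The quotient has $n$ vertices and, say, $e$ edges. Its fundamental group maps onto $\pi$, so $e-n+1\ge2g$. Two closed curves in the plane cross an even number of times, so
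$$\operatorname{cr}(L)\ \ge\ 2e\ \ge\ 4g+2n-2. \tag{1}$$

The stabilizer in $\Lambda$ of a lift of a component $K$ is isomorphic to $Q_K$. If $Q$ acts freely on $\Sigma$, then $\Lambda$ is torsion-free. In that case every $Q_K$ is trivial, and $p\le n\le\operatorname{cr}(L)$.

Otherwise $p\le4g+2$. For $g\ge2$ this is Wiman's bound (see [Ha]), and for $g=1$ it is the crystallographic restriction.

Suppose that $p>\operatorname{cr}(L)$. Then (1) forces
$$n=1,\qquad e=2g,\qquad 4g\le\operatorname{cr}(L)\le4g+1.$$
Thus each lifted curve crosses exactly $4g$ others, each exactly twice, and crosses itself at most once. Moreover $\mathcal G$ is the Cayley graph of $\pi$ for a set of $2g$ generators. These form a basis of $H_1(\Sigma)$, so $\mathcal G$ has no triangles.

The stabilizer of a lift $\widetilde K$ of the invariant knot is a rotation group of order $p$. It permutes the other lifts freely, because their stabilizers have different centres. The number of lifts having nonzero linking number with $\widetilde K$ is therefore a multiple of $p$. It is at most $4g<p$, so it is zero. Hence, whenever two lifted curves of $D_0$ cross, the same one is on top at both crossings.

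For a lifted curve $k$, let $k^\bullet$ be the complement of its unbounded complementary region. These sets all have the same area, so disjoint curves give disjoint sets. Fix two curves $k_1,k_2$ that cross. Since $\mathcal G$ has no triangles, no third curve meets $k_1^\bullet\cap k_2^\bullet$.

Each $k_i$ is a simple loop, or a union of two simple loops meeting at its double point. By parity, both points of $k_1\cap k_2$ lie on a single loop $\alpha_i$ of $k_i$. The discs bounded by $\alpha_1$ and $\alpha_2$ intersect in a bigon.

If no remaining loop meets this bigon, it is a face. A second Reidemeister move then simplifies $D_0$.

If instead a remaining loop $\beta$ meets it, say $\beta\subset k_1$, then $\beta$ lies inside $\alpha_2$. The disc bounded by $\beta$ lies in $k_1^\bullet\cap k_2^\bullet$. The connected sets $k_2$ and $\alpha_1\setminus\beta$ miss $\beta$ and contain points outside this disc. So the disc is a monogon face, and a first Reidemeister move simplifies $D_0$.

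Both alternatives contradict the minimality of $D_0$.

### Case 3: $g=0$

Now $L$ is a nonsplit link in $S^3$ and $Q$ is a rotation group. We follow the approach of Edmonds [E1].

The linking number $\operatorname{lk}(K,K')$ is the signed count of crossings of $K$ over $K'$. Computing it in a periodic diagram shows that it is divisible by the order of the stabilizer of the ordered pair $(K,K')$. Hence the sum of $|\operatorname{lk}(K,K')|$ over ordered pairs of distinct components is a multiple of $p$. This sum is at most $\operatorname{cr}(L)$. We may therefore assume that all linking numbers vanish.

Fix a component $K$ and put $m=|Q_K|$. Let $h$ be the least genus of a Seifert surface for $K$ that misses the rest of $L$. Then $h\ge1$, because $L$ is nonsplit and is not the unknot.

Suppose $K$ has $o$ overcrossings and $s$ Seifert circles in some diagram. Apply Seifert's algorithm to $K$, with the discs hanging below the diagram, and tube the punctures in pairs along the other components. The result has Euler characteristic $s-o$, so
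$$o\ge2h+s-1. \tag{2}$$
By $(*)$ it suffices to prove that $o\ge m$. This is clear if $m=1$, so assume $m\ge2$.

We claim that some genus $h$ surface is $Q_K$-invariant. Przytycki and Schultens [PS, Corollary 1.3] prove that, in the exterior of a nonsplit link, a finite group of mapping classes preserving a homology class and its boundary curves preserves, up to isotopy, a disjoint family of minimal genus surfaces spanning those curves in that class. So there is a genus $h$ surface $F$ such that each $qF$, for $q\in Q_K$, can be isotoped off $F$.

Replace $F$ by a least area representative for a suitable invariant metric. By [FHS, §§5–7] or [JR], this representative is embedded unless it double covers a one-sided surface, and two such representatives that can be homotoped apart are disjoint or equal. Double covering is impossible because $\partial F$ is primitive in $\partial N(K)$. So the translates of $F$ are disjoint or equal.

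Therefore $\partial F$ covers a simple closed curve in $\partial N(K)/Q_K$, with degree equal to the order of the stabilizer of $F$. The image of its homology class is $m$ times the preferred longitude of $K/Q_K$. So this degree is $m$, which proves the claim.

Let $F$ meet the axis in $j$ points, and let $F/Q_K$ have genus $\bar h$. The linking number of $K$ with the axis is prime to $m$, so $j\ge1$. The Riemann–Hurwitz formula gives
$$2h=2m\bar h+(m-1)(j-1). \tag{3}$$
Since $h\ge1$, we get $2h\ge m-1$. If $s\ge2$, then (2) gives $o\ge m$.

If $s=1$, then $K$ has no self-crossings, so it is unknotted. By (R3) it bounds an invariant disc in $S^3$, and this disc meets the axis once. Thus $j$ is odd. Now (2) and (3) give $o\ge2h\ge2(m-1)\ge m$.

This completes the proof of Theorem D. ∎

## References

[BL] Y. Bae and I. S. Lee, *On Gauss diagrams of periodic virtual knots*, J. Knot Theory Ramifications 24 (2015).

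[BN] H. U. Boden and A. J. Nicas, *Virtual and welded periods of classical knots*, Proc. Sympos. Pure Math. 102 (2019), 29–42; arXiv:1711.04051.

[BNW] H. U. Boden, A. J. Nicas and L. White, *Alexander invariants of periodic virtual knots*, Dissertationes Math. 530 (2018); arXiv:1706.02671.

[BR] H. U. Boden and W. Rushworth, *Minimal crossing number implies minimal supporting genus*, Bull. Lond. Math. Soc. 53 (2021); arXiv:2012.09000.

[CF] J. W. Cannon and C. D. Feustel, *Essential embeddings of annuli and Möbius bands in 3-manifolds*, Trans. Amer. Math. Soc. 215 (1976).

[CKS] J. S. Carter, S. Kamada and M. Saito, *Stable equivalence of knots on surfaces and virtual knot cobordisms*, J. Knot Theory Ramifications 11 (2002).

[DM] O. T. Dasbach and B. S. Mangum, *On McMullen's and other inequalities for the Thurston norm of link complements*, Algebr. Geom. Topol. 1 (2001).

[Du] M. J. Dunwoody, *An equivariant sphere theorem*, Bull. London Math. Soc. 17 (1985).

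[E1] A. L. Edmonds, *Least area Seifert surfaces and periodic knots*, Topology Appl. 18 (1984).

[E2] A. L. Edmonds, *A topological proof of the equivariant Dehn lemma*, Trans. Amer. Math. Soc. 297 (1986).

[F] E. Flapan, *Infinitely periodic knots*, Canad. J. Math. 37 (1985).

[FHS] M. Freedman, J. Hass and P. Scott, *Least area incompressible surfaces in 3-manifolds*, Invent. Math. 71 (1983).

[G] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).

[GPV] M. Goussarov, M. Polyak and O. Viro, *Finite-type invariants of classical and virtual knots*, Topology 39 (2000).

[Ha] W. J. Harvey, *Cyclic groups of automorphisms of a compact Riemann surface*, Quart. J. Math. 17 (1966).

[Hi] J. A. Hillman, *Links with infinitely many semifree periods are trivial*, Arch. Math. 42 (1984).

[HT] W. Heil and J. L. Tollefson, *On Nielsen's theorem for 3-manifolds*, Yokohama Math. J. 35 (1987).

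[JR] W. Jaco and J. H. Rubinstein, *PL minimal surfaces in 3-manifolds*, J. Differential Geom. 27 (1988).

[Ke] S. P. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).

[Ki] S.-G. Kim, *Virtual knot groups and their peripheral structure*, J. Knot Theory Ramifications 9 (2000).

[Ku] G. Kuperberg, *What is a virtual link?*, Algebr. Geom. Topol. 3 (2003), 587–591.

[L] S. Y. Lee, *Genera and periodicity of virtual knots and links*, J. Knot Theory Ramifications 21 (2012).

[MB] J. W. Morgan and H. Bass (eds.), *The Smith Conjecture*, Academic Press, 1984.

[MSY] W. Meeks, L. Simon and S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).

[MY] W. Meeks and S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).

[PS] P. Przytycki and J. Schultens, *Contractibility of the Kakimizu complex and symmetric Seifert surfaces*, Trans. Amer. Math. Soc. 364 (2012); arXiv:1004.4168.

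[S] P. A. Smith, *Transformations of finite period II*, Ann. of Math. 40 (1939).

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[Z] B. Zimmermann, *Das Nielsensche Realisierungsproblem für hinreichend große 3-Mannigfaltigkeiten*, Math. Z. 180 (1982).
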